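\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Kato's inequality and fourth order systems in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lamm and Rivi\`ere \cite{LR} that weak solutions of fourth order systems with an antisymmetric potential are continuous in four dimensions. We read the system as a Schr\"odinger system for $\Delta u$, from which Kato's inequality removes the antisymmetric term. No gauge transformation, Hodge decomposition or compensation estimate is needed. The same inequality also gives a linear construction of the conservation law of \cite{LR}.
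\end{abstract}

\section{Introduction}

In \cite{Ri07} Rivi\`ere proved that $W^{1,2}$ solutions of $-\Delta u=\Omega\cdot\nabla u$ on a disc are continuous if $\Omega\in L^2$ is antisymmetric. The antisymmetry allows one to regard $\Omega$ as a connection and to put it into Uhlenbeck's Coulomb gauge \cite{Uh}. Lamm and Rivi\`ere \cite{LR} carried this method over to the system
\begin{equation}\label{system}
\Delta^2u=\Delta(V\cdot\nabla u)+\dv(w\,\nabla u)+W\cdot\nabla u,\qquad W=\nabla\om+F,
\end{equation}
on the unit ball $B^4\subset\R^4$. It contains the equations of extrinsic and intrinsic biharmonic maps. The purpose of this note is to show that for \eqref{system} the gauge can be dispensed with.

We write $M(m)$ for the real $m\times m$ matrices and $so(m)$ for the antisymmetric ones, and we assume
\begin{equation}\label{hyp}
\begin{aligned}
V&\in W^{1,2}(B^4,M(m)\otimes\wedge^1\R^4), &\qquad w&\in L^2(B^4,M(m)),\\
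F&\in L^{4/3,1}(B^4,M(m)\otimes\wedge^1\R^4), & \om&\in L^2(B^4,so(m)).
\end{aligned}
\end{equation}
The Lorentz space $L^{4/3,1}$ contains $L^2\cdot W^{1,2}$, see Section~\ref{sec:lorentz}. The system is understood in the sense of distributions. In particular, the product of $\nabla\om\in W^{-1,2}$ and $\nabla u\in W^{1,2}$ is
\begin{equation}\label{product}
\nabla\om\cdot\nabla u=\dv(\om\,\nabla u)-\om\,\Delta u .
\end{equation}
Our main goal is a direct proof of the following result, which contains Theorem~1.1 and Remark~1.2 of \cite{LR}.

\begin{theorem}\label{main}
Assume \eqref{hyp} and let $u\in W^{2,2}(B^4,\R^m)$ solve \eqref{system}. Then $u$ is continuous, and in fact $u\in C^{0,\alpha}_{loc}(B^4,\R^m)$ for every $\alpha\in(0,1)$.
\end{theorem}

\begin{remark}
The proof uses less than \eqref{hyp}. It is enough that $V\in L^{4,2}$, and antisymmetry may be replaced by the sign condition $\langle\xi,\om(x)\xi\rangle\le0$ for all $\xi\in\R^m$ and almost all $x$.
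\end{remark}

The starting point is that, by \eqref{product}, the system \eqref{system} is the same as
\begin{equation}\label{schr}
(\Delta+\om)\,\Delta u=\Delta(V\cdot\nabla u)+\dv(\tilde w\,\nabla u)+F\cdot\nabla u,\qquad \tilde w:=w+\om .
\end{equation}
Here $\om$ acts on $\Delta u$ as a potential of order zero. Suppose for a moment that the right hand side vanishes. Then $z=\Delta u$ satisfies $\Delta z=-\om z$, and Kato's inequality \cite{Ka} gives
\[
\Delta|z|\ \ge\ \Big\langle\frac{z}{|z|},\Delta z\Big\rangle=-\frac{\langle z,\om z\rangle}{|z|}=0 .
\]
So $|\Delta u|$ is subharmonic, hence locally bounded. In general the right hand side of \eqref{schr} is a small perturbation on small balls, and it can be estimated without using any cancellation.

The proof in \cite{LR} goes through a conservation law $\Delta(A\Delta u)=\dv K$, built from a pair $A$, $B$ that solves equation \eqref{AB} below. We do not need this pair for Theorem~\ref{main}. Since it has other applications, we show that its existence \cite[Theorem~1.5]{LR} also follows from Kato's inequality. We sum over repeated indices and set
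\begin{equation}\label{sigma}
\sigma:=\|V\|_{L^{4,2}(B^4)}+\|w\|_{L^2(B^4)}+\|\om\|_{L^2(B^4)}+\|F\|_{L^{4/3,1}(B^4)} .
\end{equation}

\begin{theorem}\label{cons}
There are constants $\varepsilon,C>0$, depending only on $m$, with the following property. If \eqref{hyp} holds and $\sigma<\varepsilon$, then the equation
\begin{equation}\label{AB}
\nabla\Delta A+\Delta A\,V-\nabla A\,w+A\,W=\curl B,\qquad(\curl B)_k:=\p_lB_{lk},
\end{equation}
has a solution $A\in L^\infty\cap W^{2,2}(B^4,Gl(m))$, $B\in W^{1,4/3}(B^4,M(m)\otimes\wedge^2\R^4)$ with
\[
\|A-I\|_{W^{2,2}}+\|\dist(A,SO(m))\|_{L^\infty}+\|B\|_{W^{1,4/3}}\le C\sigma .
\]
\end{theorem}

The regularity of biharmonic maps in four dimensions is due to Chang, Wang and Yang \cite{CWY} for spheres and to Wang \cite{Wa} for general targets. Struwe \cite{St} gave a gauge theoretic treatment that extends to higher dimensions. For \eqref{system}, H\"older continuity was proved by Guo and Xiang \cite{GX1}, and with every exponent $\alpha<1$ by Guo, Xiang and Zheng \cite{GXZ}. De Longueville and Gastel \cite{dLG} extended the conservation law to all even orders, and H\"orter and Lamm \cite{HL} simplified its construction. The most direct earlier proof of Theorem~\ref{main} that we know is that of Guo and Xiang \cite{GX2}. It avoids the conservation law, and works instead with a Coulomb gauge $P\in W^{2,2}(B^4,SO(m))$, the gauge transformed system and a Hodge decomposition of $P\,du$. To our knowledge every earlier proof rests on a version of Uhlenbeck's theorem.

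Several of our ingredients come from earlier work. Proving decay of weak $L^p$ norms by means of Riesz potentials is the scheme of \cite{Wa} and \cite{GX2}. Vector valued forms of Kato's inequality are a standard tool for Schr\"odinger operators with matrix potentials, see for example \cite{KMR}. Closest in spirit is Rivi\`ere's paper \cite{Ri11} on the system $-\Delta v=\Omega v$ with antisymmetric $\Omega$. There the equation $\Delta A+A\Omega=0$ is solved in the form $A=QP$, where $P$ is a nonlinear gauge obtained by Uhlenbeck's continuity method and $Q$ is bounded by applying the maximum principle to $QQ^T$. Our proof of Theorem~\ref{cons} borrows this equation and the idea of computing $\Delta(AA^T)$. What we add is the observation that Kato's inequality, applied to \eqref{system} in the form \eqref{schr}, takes the place of the gauge altogether.

\section{Proof of Theorems~\ref{main} and \ref{cons}.}

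\subsection{Proof of Theorem~\ref{main}.}

\subsubsection{Classical facts about Lorentz spaces.}\label{sec:lorentz}

Let $B^4_r(x)$ be the ball of radius $r$ about $x$, and $B^4_r=B^4_r(0)$. Let $\Gamma(x)=(4\pi^2|x|^2)^{-1}$, so that $-\Delta\Gamma=\delta_0$ in $\R^4$. Functions on $B^4$ are extended by zero before they are convolved. The letter $C$ denotes constants that depend only on $m$ and the exponents involved.

If $f^*$ is the decreasing rearrangement of $|f|$, then $\|f\|_{L^{p,q}}$ is the norm of $t^{1/p}f^*(t)$ in $L^q(\R_+,dt/t)$. We have $L^{p,p}=L^p$, the spaces increase with $q$, and for $1<p<\infty$ they are Banach spaces under an equivalent norm. Directly from the definition, for $1<p<\infty$,
\begin{equation}\label{elem}
\|1\|_{L^{p,\infty}(B^4_r)}=Cr^{4/p},\qquad \|f\|_{L^1(B^4_r)}\le Cr^{4-4/p}\|f\|_{L^{p,\infty}(B^4_r)} .
\end{equation}
Moreover, if $f\in L^{p,q}$ with $q<\infty$, then $\|f\|_{L^{p,q}(E)}\to0$ as $|E|\to0$.

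We use the inequalities of H\"older and Young in the following form \cite{ON,Hu}:
\begin{gather}
\|fg\|_{L^{p,q}}\le C\|f\|_{L^{p_1,q_1}}\|g\|_{L^{p_2,q_2}},\qquad \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}\le1,\quad\tfrac1q=\tfrac1{q_1}+\tfrac1{q_2}\le1,\label{holder}\\
\big\||\nabla\Gamma|*f\big\|_{L^{4p/(4-p),q}}\le C\|f\|_{L^{p,q}},\qquad 1<p<4,\quad 1\le q\le\infty,\label{riesz}\\
\|\Gamma*f\|_{L^{2,\infty}}\le C\|f\|_{L^1},\qquad\|\Gamma*f\|_{L^\infty}\le C\|f\|_{L^{2,1}}.\label{newton}
\end{gather}
Finally, $W^{1,2}(B^4)\hookrightarrow L^{4,2}(B^4)$, as follows from \eqref{riesz} with $p=q=2$. Hence $\sigma$ is finite under \eqref{hyp}, and $L^2\cdot W^{1,2}\subset L^{4/3,1}$ by \eqref{holder}.

\subsubsection{Proof of Theorem~\ref{main}.}

Set
\[
\Phi(x,r):=\|\nabla u\|_{L^{4,\infty}(B^4_r(x))}+\|\Delta u\|_{L^{2,\infty}(B^4_r(x))},\qquad\Phi_1:=\Phi(0,1)<\infty .
\]
In the first three steps we assume $\sigma\le1$ and prove, with $C_0=C_0(m)$, that
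\begin{equation}\label{decay}
\Phi(0,\theta)\le C_0\,(\sigma+\theta)\,\Phi_1\qquad\text{for }0<\theta\le\tfrac14 .
\end{equation}

\medskip\noindent\emph{Step 1: a second order system.} On $B^4$ define
\[
h:=V\cdot\nabla u-\p_k\Gamma*(\tilde w\,\p_ku),\qquad f:=F\cdot\nabla u-\om h,\qquad z:=\Delta u-h .
\]
By \eqref{holder}, with $\nabla u$ measured in $L^{4,\infty}$,
\[
\|V\cdot\nabla u\|_{L^2}+\|\tilde w\,\nabla u\|_{L^{4/3,2}}+\|F\cdot\nabla u\|_{L^1}\le C\sigma\Phi_1 .
\]
Using \eqref{riesz} with $(p,q)=(\frac43,2)$, and then $\|\om h\|_{L^1}\le\|h\|_{L^2}$, we obtain
\begin{equation}\label{hf}
\|h\|_{L^2}+\|f\|_{L^1}\le C\sigma\Phi_1 .
\end{equation}
In particular $z\in L^2$, and $\|z\|_{L^1}\le C\Phi_1$ by \eqref{elem}. Since $\Delta h=\Delta(V\cdot\nabla u)+\dv(\tilde w\,\nabla u)$ in $B^4$, equation \eqref{schr} becomes
\begin{equation}\label{zeq}
\Delta z+\om z=f\qquad\text{in }B^4 .
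\end{equation}

\medskip\noindent\emph{Step 2: a pointwise bound for $\Delta u$.} By \eqref{zeq} we have $\Delta z\in L^1$. As $\om$ is antisymmetric,
\[
\langle z,\Delta z\rangle=\langle z,f\rangle-\langle z,\om z\rangle\ge-|z|\,|f| .
\]
This is the only place where the structure of $\om$ enters. Kato's inequality (Lemma~\ref{kato}) now gives $|z|\le\Gamma*|f|+C\|z\|_{L^1}$ almost everywhere in $B^4_{1/2}$. With $g:=|h|+\Gamma*|f|$ on $B^4$, we conclude that
\begin{equation}\label{ptlap}
|\Delta u|\le g+C\Phi_1\qquad\text{a.e. in }B^4_{1/2} .
\end{equation}
By \eqref{hf}, \eqref{newton}, and \eqref{riesz} with $(p,q)=(2,\infty)$,
\begin{equation}\label{gest}
\|g\|_{L^{2,\infty}}+\big\||\nabla\Gamma|*g\big\|_{L^{4,\infty}}\le C\sigma\Phi_1 .
\end{equation}

\medskip\noindent\emph{Step 3: a pointwise bound for $\nabla u$.} Let $v:=-\Gamma*(\chi\,\Delta u)$, where $\chi$ is the characteristic function of $B^4_{1/2}$. Since $|\nabla\Gamma|*\chi$ is bounded, \eqref{ptlap} gives $|\nabla v|\le|\nabla\Gamma|*g+C\Phi_1$. The map $u-v$ is harmonic in $B^4_{1/2}$, so the mean value property, \eqref{elem} and \eqref{gest} give
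\[
\sup_{B^4_{1/4}}|\nabla(u-v)|\le C\|\nabla u-\nabla v\|_{L^1(B^4_{1/2})}\le C\Phi_1 .
\]
Therefore
\begin{equation}\label{ptgrad}
|\nabla u|\le|\nabla\Gamma|*g+C\Phi_1\qquad\text{a.e. in }B^4_{1/4}.
\end{equation}
Take the $L^{2,\infty}(B^4_\theta)$ norm of \eqref{ptlap} and the $L^{4,\infty}(B^4_\theta)$ norm of \eqref{ptgrad}. By \eqref{gest} and \eqref{elem} their sum is at most $C(\sigma+\theta^2+\theta)\Phi_1$, which is \eqref{decay}.

\medskip\noindent\emph{Step 4: iteration.} We now drop the assumption $\sigma\le1$. Fix $\alpha,\rho\in(0,1)$ and choose $\theta\in(0,\frac14]$ with $2C_0\theta\le\theta^\alpha$. All four norms in \eqref{sigma} have a finite second exponent. Hence there is $R\in(0,1-\rho)$ such that their sum, taken over $B^4_R(x)$, is at most $\theta$ for every $x\in B^4_\rho$.

For such $x$ and $r\le R$, the map $y\mapsto u(x+ry)$ solves \eqref{system} in $B^4$ with the coefficients $rV$, $r^2w$, $r^2\om$, $r^3F$, evaluated at $x+ry$. The norms in $\sigma$ and $\Phi$ are invariant under this scaling, so \eqref{decay} gives $\Phi(x,\theta r)\le\theta^\alpha\Phi(x,r)$. Iterating, and using \eqref{elem} and the monotonicity of $\Phi$ in $r$, we get
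\[
\int_{B^4_r(x)}|\nabla u|\le Cr^3\,\Phi(x,r)\le C(\theta R)^{-\alpha}\,\Phi_1\,r^{3+\alpha}\qquad\text{for }x\in B^4_\rho,\ r\le R .
\]
By Morrey's Dirichlet growth theorem \cite[Theorem~7.19]{GT}, a bound of this form implies $u\in C^{0,\alpha}_{loc}(B^4_\rho)$. Since $\rho<1$ was arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{cons}.}

Let $\sigma\le1$. For $X\in L^\infty\cap W^{2,2}(B^4,M(m))$ put
\[
S_k(X):=\Delta X\,V_k-\p_kX\,\tilde w+X\,F_k,\qquad k=1,\dots,4 .
\]
By \eqref{holder} and the embedding $W^{1,2}\hookrightarrow L^{4,2}$,
\begin{equation}\label{Sest}
\|S_k(X)\|_{L^{4/3,1}}\le C\sigma\big(\|X\|_{L^\infty}+\|X\|_{W^{2,2}}\big).
\end{equation}
Since $A\nabla\om=\nabla(A\om)-\nabla A\,\om$, equation \eqref{AB} reads
\begin{equation}\label{AB2}
\p_k(\Delta A+A\om)+S_k(A)=\p_lB_{lk}.
\end{equation}

We take $G=\Delta A+A\om$ as the unknown. Given $G\in L^{2,1}(B^4,M(m))$, let $A_G$ be the solution of $\Delta A_G+A_G\,\om=G$ with boundary value $I$, provided by Lemma~\ref{dirichlet}. Define $T(G):=\p_l\Gamma*S_l(A_G)$ on $B^4$. We apply Lemma~\ref{dirichlet} to $A_G$ and to $A_G-A_{G'}$, then \eqref{Sest}, and then \eqref{riesz} with $(p,q)=(\frac43,1)$. This gives
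\[
\|T(G)\|_{L^{2,1}}\le C\sigma\big(1+\|G\|_{L^{2,1}}\big),\qquad\|T(G)-T(G')\|_{L^{2,1}}\le C\sigma\|G-G'\|_{L^{2,1}} .
\]
For small $\sigma$ the affine map $T$ therefore has a fixed point $G$, with $\|G\|_{L^{2,1}}\le C\sigma$. By Lemma~\ref{dirichlet}, $A:=A_G$ satisfies $\|A\|_{L^\infty}\le C$ and $\|A-I\|_{W^{2,2}}\le C\sigma$.

Let $\Psi_k:=\Gamma*S_k(A)$. Then $G=\p_l\Psi_l$ and $S_k(A)=-\Delta\Psi_k$ in $B^4$, so \eqref{AB2} holds with
\[
B_{lk}:=\p_k\Psi_l-\p_l\Psi_k .
\]
The Calder\'on--Zygmund inequality and \eqref{Sest} give $\|B\|_{W^{1,4/3}}\le C\sigma$.

It remains to show that $A$ is close to $SO(m)$. The map $AA^T-I$ belongs to $W^{1,2}_0$. Because $\om+\om^T=0$,
\[
\Delta(AA^T-I)=GA^T+AG^T+2\,\p_kA\,\p_kA^T .
\]
Since $\|\nabla A\|_{L^{4,2}}\le C\sigma$, the right hand side has $L^{2,1}$ norm at most $C\sigma$. Lemma~\ref{dirichlet}, with zero potential and zero boundary value, yields $\|AA^T-I\|_{L^\infty}\le C\sigma$. For small $\sigma$ it follows that the singular values of $A$ lie within $C\sigma$ of $1$ and that $|\det A|\ge\frac12$ almost everywhere. The truncation of $\det A$ at $\pm\frac12$ is then a $W^{1,2}$ function with at most two values, hence constant. As $\det A$ has trace $1$, we get $\det A\ge\frac12$. The polar decomposition now shows that $\dist(A,SO(m))\le C\sigma$ almost everywhere. \qed

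\appendix
\section{Appendix}

Here we prove the two facts about second order systems that were used in Section~2. The first is Kato's inequality \cite{Ka} for vector valued maps, combined with the mean value inequality. We include the standard argument.

\begin{lemma}\label{kato}
Let $z\in L^1(B^4,\R^N)$ with $\Delta z\in L^1(B^4,\R^N)$, and let $0\le b\in L^1(B^4)$. Suppose that $\langle z,\Delta z\rangle\ge-|z|\,b$ almost everywhere. Then $|z|-\Gamma*b$ is subharmonic in $B^4$ in the sense of distributions, and
\[
|z|\le\Gamma*b+C\|z\|_{L^1(B^4)}\qquad\text{a.e. in }B^4_{1/2}.
\]
\end{lemma}

\begin{proof}
For $\delta>0$ the function $\psi(\xi)=(|\xi|^2+\delta^2)^{1/2}$ is smooth and convex, and its gradient $D\psi(\xi)=\xi/\psi(\xi)$ has length at most $1$. By the chain rule and convexity, the mollifications $z_j$ of $z$ satisfy
\[
\Delta\big(\psi(z_j)\big)\ge\langle D\psi(z_j),\Delta z_j\rangle .
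\]
We have $z_j\to z$ almost everywhere and in $L^1_{loc}$, and $\Delta z_j\to\Delta z$ in $L^1_{loc}$. Since $D\psi$ is bounded and continuous, we may pass to the limit in the sense of distributions and obtain
\[
\Delta\big(\psi(z)\big)\ge\frac{\langle z,\Delta z\rangle}{\psi(z)}\ge-b .
\]
Letting $\delta\to0$ gives $\Delta|z|\ge-b$, so $s:=|z|-\Gamma*b$ is subharmonic. Thus, for almost every $x\in B^4_{1/2}$, the value $s(x)$ is at most the mean of $s$ over $B^4_{1/2}(x)$. Since $s\le|z|$, this mean is at most $C\|z\|_{L^1(B^4)}$.
\end{proof}

The second lemma is needed only for Theorem~\ref{cons}. On $M(m)$ we use the scalar product $\langle X,Y\rangle=\tr(XY^T)$ and its norm.

\begin{lemma}\label{dirichlet}
Let $\om\in L^2(B^4,so(m))$, let $G\in L^{2,1}(B^4,M(m))$ and let $E\in M(m)$ be constant. Then $\Delta X+X\om=G$ has exactly one solution $X\in E+W^{1,2}_0(B^4,M(m))$, and
\[
\|X\|_{L^\infty}\le|E|+C\|G\|_{L^{2,1}},\qquad\|X-E\|_{W^{2,2}}\le C\big(\|\om\|_{L^2}\|X\|_{L^\infty}+\|G\|_{L^{2,1}}\big).
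\]
\end{lemma}

\begin{proof}
The bilinear form $\int_{B^4}\big(\langle\p_kY,\p_kZ\rangle-\langle Y\om,Z\rangle\big)$ is bounded on $W^{1,2}_0$, because $W^{1,2}_0\subset L^4$. It is coercive, because $\langle Y\om,Y\rangle=0$. As $G-E\om\in L^2$, the Lax--Milgram theorem gives existence and uniqueness.

We have $\Delta X\in L^1$ and $\langle X,\Delta X\rangle=\langle X,G\rangle\ge-|X|\,|G|$. By Lemma~\ref{kato} the $W^{1,2}$ function $|X|-\Gamma*|G|$ is subharmonic, and its trace is at most $|E|$. The weak maximum principle and \eqref{newton} give the first estimate. The second is the $W^{2,2}$ estimate for the Dirichlet problem $\Delta(X-E)=G-X\om\in L^2$.
\end{proof}

\end{document}
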